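\documentclass{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{introthm}{Theorem}
\newtheorem{introprop}[introthm]{Proposition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\def\cc{{\mathbb C}}
\def\zz{{\mathbb Z}}
\def\rr{{\mathbb R}}
\def\pp{{\mathbb P}}
\def\ga{{\mathbb G}_a}
\def\gm{{\mathbb G}_m}

\newcommand{\GL}{\operatorname{GL}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\tr}{\operatorname{tr}}

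\begin{document}

\title{On Seshadri constants of almost homogeneous varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A conjecture of Ein and Lazarsfeld predicts that the Seshadri
constant of an ample line bundle at a very general point is at
least one. We prove it for every complex projective variety on
which a connected algebraic group acts with an open orbit, with no
restriction on the group, on the dimension or on the singularities.
If the group is linear, and it is solvable or has connected
stabilizers on the open orbit, we prove that the Seshadri constant
is at least the smallest degree of a rational curve.

We then deduce bounds for the jets of adjoint bundles and for the
Gromov width. We also show that on such varieties any prescribed
finite number of positive multiples of an ample line bundle can
have no sections.
\end{abstract}

\maketitle

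\section*{Introduction}
Let $L$ be an ample line bundle on a complex projective variety
$X$ of dimension $n$, and let $\pi\colon\tilde X\to X$ be the
blow-up of a smooth point $x$, with exceptional divisor $E$.
The class $\pi^*L-mE$ is nef exactly when $m$ lies between $0$ and
the {\em Seshadri constant}
\[
 \varepsilon(L,x):=\inf_{C\ni x}\frac{L\cdot C}{\mult_xC}.
\]
Even for $m=1$ it is not known whether this class is nef when $x$
is very general. The Ein--Lazarsfeld conjecture asserts that it is,
that is, $\varepsilon(L,x)\geq 1$ (see~\cite{EKL}
and~\cite[Conjecture~5.2.4]{La}). This was proved for surfaces
in~\cite{EL}. Ein, K\"uchle and Lazarsfeld~\cite{EKL} obtained the
bound $1/n$ in general, and Nakamaye~\cite{Na2} the bound $1/2$ for
threefolds. In arbitrary dimension the conjecture is easy when $L$
is globally generated, as on toric and flag varieties. It also holds
on abelian varieties, where a divisor of $|L|$ can be moved by
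translations~\cite{Na1}.

Varieties with an open orbit are a natural setting for questions on
the general point, since any point of that orbit is general. The
toric case has been studied in detail. Laface and Ugaglia~\cite{LU}
describe the base points of the fundamental forms $|\pi^*L-mE|_E$,
and compare nefness with non-negativity on one-parameter subgroups.
Estimates and exact values of $\varepsilon(L,x)$ in terms of the
polytope are given in~\cite{AI,It1,It2}.

In this paper we allow an arbitrary group, and we prove the
conjecture for all the resulting polarized varieties.

\begin{introthm}
\label{main}
Let $G$ be a connected algebraic group acting on a projective
variety $X$ with an open orbit $O$, and let $L$ be an ample line
bundle on $X$. Then $\varepsilon(L,x)\geq 1$ for every $x\in O$.
\end{introthm}

The group need not be linear and $X$ need not be normal. The bound
is attained by projective space. For linear groups we can often say
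more. Denote by $\ell(L)$ the smallest degree $L\cdot R$ of a
rational curve $R\subseteq X$.

\begin{introthm}
\label{rational}
In the situation of Theorem~\ref{main}, assume that $G$ is linear,
and that either $G$ is solvable or the stabilizer of $x$ is
connected. Then $\varepsilon(L,x)\geq\ell(L)$.
\end{introthm}

For a toric variety this is the familiar bound by the lattice length
of the shortest edge of the polytope. Already in that case one cannot
restrict to the curves through $x$, because of the pseudonef classes
which are not nef in~\cite[\S 1]{LU}.

The arguments for toric and abelian varieties start from an effective
divisor in the class of $L$. For other groups such a divisor need not
exist.

\begin{introprop}
\label{nosections}
For every $k\geq 1$ there are a smooth rational projective variety
$X$, with an open orbit under a general linear group, and an ample
line bundle $L$ on $X$ such that $H^0(X,jL)=0$ for $1\leq j\leq k$.
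\end{introprop}

Our substitute for a divisor is the base locus of a limit map. Letting
the parameter of a subgroup $\ga$ or $\gm$ go to infinity gives a
rational map $X\dashrightarrow X$, defined by a subsystem of $|rL|$
for large $r$. The main observation is that every base point of this
subsystem in $O$ has multiplicity at least $r\,\ell(L)$, whatever the
codimension of the base locus. We iterate the construction along a
Borel subgroup. If no base point ever appears in $O$, then either we
find a pencil in $|L|$, or we are reduced to a problem on a finite
group acting on a homogeneous projective variety.

The limit maps for $\gm$ are those of Bia\l ynicki-Birula~\cite{BB},
and for $\ga$ we use a form of the Tschirnhaus transformation. The way
we pass to a smaller orbit is standard in the theory of zero estimates
on algebraic groups, see~\cite{Ph}. We do not prove the conjecture for
varieties without an open orbit, nor its version for line bundles
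which are only nef and big.

Section~\ref{pre} contains the reduction to smaller orbits and the
study of a single limit map. Theorems~\ref{main} and~\ref{rational}
are proved in Section~\ref{proofs}. In Section~\ref{appl} we give
their consequences for adjoint bundles and for the Gromov width, we
prove Proposition~\ref{nosections}, and we show that the bounds fail
outside the open orbit.

\section{Preliminaries}
\label{pre}
We work over $\cc$. Varieties and curves are irreducible and reduced,
rational curves may be singular, and line bundles are written
additively. We put $\ell(L)=\infty$ if there are no rational curves.
Thus $\ell(L)\geq1$ for $L$ ample, and $\ell(L)$ does not decrease
when $L$ is pulled back by a finite morphism. We keep the name $L$
for such a pullback.

\subsection{Barriers}
Let $G$, $X$, $O$ and $L$ be as in Theorem~\ref{main}.

\begin{definition}
A {\em barrier of level $m$} is a closed subset
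$\emptyset\neq V\subsetneq O$ such that
\[
 L\cdot C\geq m\,\mult_yC
\]
for every $y\in V$ and every curve $C\subseteq X$ through $y$ with
$C\cap O\not\subseteq V$.
\end{definition}

\begin{remark}
\label{rem:system}
Suppose that the base locus of a non-empty linear subsystem of $|rL|$
meets $O$ in a set $V\neq\emptyset$, and that all the members have
multiplicity at least $rm$ at every point of $V$. Then $V$ is a
barrier of level $m$: intersect $C$ with a member which does not
contain it.
\end{remark}

\begin{lemma}
\label{lem:subgroup}
Assume that there is a barrier of level $m$. Let $x\in O$ have
stabilizer $H$, and let $C$ be a curve through $x$. Then one of the
following holds:
\begin{enumerate}
\item $L\cdot C\geq m\,\mult_xC$;
\item there is a closed connected subgroup $G'\subseteq G$, containing
the identity component of $H$, such that $C\cap O\subseteq G'x$ and
$\dim G'x<\dim X$.
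\end{enumerate}
\end{lemma}
\begin{proof}
Let $V$ be the barrier and put
\[
 \tilde V:=\{g\in G: gx\in V\},\qquad
 \tilde C:=\{g\in G: gx\in C\}.
\]
If $gC\cap O\not\subseteq V$ for some $g\in\tilde V$, then (1) holds,
because $L\cdot C=L\cdot gC$ and $\mult_xC=\mult_{gx}gC$.

Otherwise $\tilde C$ is contained in
$G_1:=\{g\in G:\tilde Vg\subseteq\tilde V\}$. By noetherianity
$\tilde Vg\subseteq\tilde V$ implies $\tilde Vg=\tilde V$, so $G_1$
is a closed subgroup. It is proper since
$\emptyset\neq\tilde V\neq G$, and it contains $H$ since
$H\subseteq\tilde C$. Hence $\dim G_1x<\dim X$. The connected set
$C\cap O$ lies in $G_1x$ and contains $x$, so it lies in the orbit of
$x$ under the identity component $G'$ of $G_1$.
\end{proof}

\subsection{Limit maps}
\label{subs:limit}
Let $K$ be $\ga$ or $\gm$, viewed as an open subset of $\pp^1$ with
coordinate $t$. Let $a\colon K\times Y\to Y$ be an action on a normal
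projective variety, and let $L$ be an ample line bundle on $Y$. A line
bundle on a normal variety can be linearized for any action of $\ga$
or of a torus~\cite[\S 2.4]{KKLV}. We fix a linearization
$a^*L\to p^*L$, where $p$ is the projection to $Y$.

The map $a$ extends to the generic point of the divisor
$\{\infty\}\times Y$ of $\pp^1\times Y$. Along this divisor the
linearization has a pole of some order $k\in\zz$. Multiplying it by
$t^{-k}$ and restricting to $t=\infty$ we obtain, on a dense open
subset $Y^\circ\subseteq Y$, a morphism and an isomorphism
\[
 \lambda\colon Y^\circ\to Y,\quad y\mapsto\lim_{t\to\infty}t\cdot y,
 \qquad\qquad
 \theta\colon\lambda^*L\to L|_{Y^\circ}.
\]
We call $\lambda$ the {\em limit map}. Its image consists of fixed
points of $K$.

Let $r>0$ be such that $rL$ is very ample. For $f\in H^0(Y,rL)$ the
linearization turns $a^*f$ into a finite sum $\sum_jf_jt^j$, with
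$f_j\in H^0(Y,rL)$. By construction
\begin{equation}
\label{eq:top}
 f_j=0\ \text{ for } j>rk,\qquad\qquad f_{rk}=\theta^r(\lambda^*f).
\end{equation}
If $K=\gm$ the $f_j$ are the weight components of $f$. If $K=\ga$,
then $f_0=f$, and $f_j=\partial^jf/j!$ for the infinitesimal generator
$\partial$ of the action.

\subsection{Newton polygons}
We keep the notation of Subsection~\ref{subs:limit}. Let $\Gamma$ be
a smooth curve and let $\gamma\colon\Gamma\to Y$ be a morphism whose
image meets $Y^\circ$. Then $\lambda\circ\gamma$ extends to $\Gamma$,
and $\theta$ pulls back to a non-zero rational homomorphism
$(\lambda\circ\gamma)^*L\dashrightarrow\gamma^*L$. For $o\in\Gamma$
we write $\ord_o\theta$ and $\ord_of_j$ for the orders at $o$ of the
pullbacks.

\begin{lemma}
\label{lem:newton}
Let $m$ be a positive integer such that $L\cdot R\geq m$ for every
rational curve $R\subseteq Y$. Then the following hold.
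\begin{enumerate}
\item Either $\ord_o\theta=0$ or $\ord_o\theta\geq m$.
\item If $K=\ga$ and $k\geq1$, then
$\ord_of_{rk-1}\geq(r-\frac1m)\ord_o\theta$ for every
$f\in H^0(Y,rL)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Shrink $\Gamma$ so that $\gamma^*L$ is trivial and a local parameter
$u$ at $o$ is regular and has no other zeros. The functions
$\hat f:=\sum_j(\gamma^*f_j)t^j$, for $f\in H^0(Y,rL)$, have no common
zero on $\Gamma\times K$. They define the morphism
\[
 \alpha\colon\Gamma\times K\to Y\subseteq\pp(H^0(Y,rL)^*),
 \qquad (c,t)\mapsto t\cdot\gamma(c).
\]
Let $P\subseteq\rr^2$ be their Newton polygon, that is, the convex
hull of the points $(j,i)$ with $i\geq\ord_of_j$ for some $f$. It lies
in the half plane $i\geq0$. It meets the line $i=0$, since the
$\hat f$ do not all vanish on $\{o\}\times K$. By~\eqref{eq:top} its
rightmost vertex is
\[
 v=(rk,\ r\ord_o\theta).
\]
In particular $\ord_o\theta\geq0$.

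We claim that every bounded edge $e$ of $P$ has lattice length at
least $rm$. Let $\Sigma\to\Gamma\times\pp^1$ be a composition of
blow-ups over $(o,0)$ and $(o,\infty)$, toric in the coordinates
$(t,u)$, whose fan refines the normal fan of $P$. The edge $e$
corresponds to a complete smooth rational curve $R_e\subseteq\Sigma$.
The linear system spanned by the $\hat f$ has no fixed component
outside the toric boundary. Hence its moving part $\mathcal M$ is
linearly equivalent to the toric divisor with polygon $P$, and
$\mathcal M\cdot R_e$ is the lattice length of $e$. Let
$\tau\colon\Sigma'\to\Sigma$ be a composition of point blow-ups
resolving the base points of $\mathcal M$. Then $\alpha$ is a morphism
on $\Sigma'$, and $\tau^*\mathcal M-r\alpha^*L$ is linearly equivalent
to a $\tau$-exceptional divisor. Therefore
\[
 0<\mathcal M\cdot R_e=r\,L\cdot\alpha_*\tau^*R_e .
\]
The cycle $\alpha_*\tau^*R_e$ is effective, has integer coefficients,
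and its components are rational curves. This proves the claim.

If $\ord_o\theta>0$, then the edge ending at $v$ has positive slope.
Its height is at least its lattice length and at most
$r\ord_o\theta$, which gives (1).

Under the hypotheses of (2) we have $(0,0)\in P$, so there is a
bounded edge ending at $v$. Its width is at least $rm$ and its left
endpoint satisfies $i\geq 0$. Its slope is therefore at most
$\frac1m\ord_o\theta$. Since $P$ lies above the line spanned by this
edge, we get (2).
\end{proof}

\section{Proof of Theorems~\ref{main} and~\ref{rational}}
\label{proofs}
The action of $G$ lifts to the normalization of $X$, which is an
isomorphism over $O$. So in this section $X$ is normal, of positive
dimension, and we write $\ell:=\ell(L)$.

\subsection{Iterated limits}
\begin{definition}
A {\em limit} of $X$ is a composition, possibly empty,
\[
 \rho\colon X=X_0\dashrightarrow X_1\dashrightarrow\cdots
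 \dashrightarrow X_s=Y,
\]
where $X_i$ is the normalization of the closure of the image of the
limit map of some action of $\ga$ or $\gm$ on $X_{i-1}$.
\end{definition}

The map $\rho$ is dominant. Each $X_i$ has a finite morphism to $X$,
so $L$ is ample on $X_i$ and has degree at least $\ell$ on its
rational curves. The isomorphisms $\theta_i$ of the single steps
compose to an isomorphism $\theta\colon\rho^*L\to L$ over a dense open
subset $X^\circ\subseteq X$, on which all the steps are defined.

For $r>0$ and $f\in H^0(Y,rL)$ put $\tilde f:=\theta^r(\rho^*f)$. By
Lemma~\ref{lem:newton}(1), this rational section has no poles on the
normalization of any curve meeting $X^\circ$. Since $X$ is normal,
\[
 \tilde f\in H^0(X,rL).
\]
We say that the limit is {\em regular} if $\rho$ extends to a morphism
on $O$ and $\theta$ to an isomorphism on $O$. In this case, for any
morphism $\gamma\colon\Gamma\to X$ from a smooth projective curve
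whose image meets $O$, we have
\begin{equation}
\label{eq:degree}
 \deg(\rho\circ\gamma)^*L\leq\deg\gamma^*L.
\end{equation}
Indeed, $\gamma^*\theta$ is non-zero. It has no poles, because for
$r\gg0$ its $r$-th power sends the generating sections
$(\rho\circ\gamma)^*f$ to the regular sections $\gamma^*\tilde f$.

\begin{lemma}
\label{lem:jump}
If some limit of $X$ is not regular, then there is a barrier of
level~$\ell$.
\end{lemma}
\begin{proof}
Take $r$ such that $rL$ is very ample on $Y$, and let $V$ be the
common zero locus in $O$ of the sections $\tilde f$. If $V$ were
empty, these sections would extend $\rho$ to $O$, and $\theta$ would
be an isomorphism there. So $V\neq\emptyset$.

Let $y\in V$. Choose a curve through $y$ which meets $X^\circ$ and is
smooth at $y$ with general tangent direction. Computing orders on
this curve,
\[
 0<\min_f\,\mult_y\tilde f=r\ord_y\theta
 =r\sum_{i=1}^s\ord_y\theta_i .
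\]
By Lemma~\ref{lem:newton}(1), each summand is zero or at least $\ell$.
Hence $\mult_y\tilde f\geq r\ell$ for every $f$, and
Remark~\ref{rem:system} applies.
\end{proof}

\subsection{Limits along a Borel subgroup}
By Chevalley's theorem, $G$ has a connected linear normal subgroup
whose quotient is an abelian variety. Let $B$ be a Borel subgroup of
this linear group. Then $B\backslash G$ is projective.

\begin{proposition}
\label{prop:borel}
One of the following holds:
\begin{enumerate}
\item there is a barrier of level $\ell$;
\item there is a regular limit $\rho\colon O\to Y$ which is constant on
the orbits of $B$ and has $\dim Y>0$.
\end{enumerate}
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:jump} we may assume that every limit of $X$ is
regular.

\smallskip
{\em Step 1: the unipotent radical.}
Let $U$ be the unipotent radical of $B$. Choose normal subgroups
$1=U_0\subset\dots\subset U_d=U$ of $B$ with $U_i/U_{i-1}\simeq\ga$.
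Suppose that we have a $B$-equivariant limit $\rho\colon O\to Y$, with
$\dim Y>0$, such that $U_{i-1}$ acts trivially on $Y$. For $i=1$ the
empty limit will do. Let $\lambda$ be the limit map of $U_i/U_{i-1}$
on $Y$. Conjugation by an element of $B$ multiplies the coordinate $t$
by a non-zero scalar, so $\lambda$ is $B$-equivariant. If $\lambda$ is
not constant, we replace $Y$ by the normalization of the closure of
its image and pass from $i$ to $i+1$.

Assume that $\lambda$ is constant. Then $\lambda^*L$ is trivial, and
the isomorphism $\theta$ of this step is a non-zero section
$s\in H^0(Y,L)$. Take $r$ with $rL$ very ample on $Y$.
By~\eqref{eq:top}, every $f_{rk}$ is a scalar multiple of $s^r$. As
$h^0(Y,rL)>1$, this forces $k\geq1$. Choose $f$ with $f_{rk}=s^r$ and
put
\[
 z:=f_{rk-1}/f_{rk}.
\]
Since $\partial f_{rk-1}=rkf_{rk}$ and $\partial f_{rk}=0$, we have
$\partial z=rk$. So $z$ is not constant. The closure of a general
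orbit is a rational curve, so $\ell$ is finite. By
Lemma~\ref{lem:newton}(2),
\[
 \ell\,\ord_oz\geq-\ord_os
\]
at every point $o$ of every smooth curve mapping to $Y$ and meeting
$Y^\circ$. By normality, the sections $s,sz,\dots,sz^\ell$ all lie in
$H^0(Y,L)$.

The limit $\lambda\circ\rho$ is regular, so $\tilde s$ has no zeros on
$O$. Hence $\tilde z:=z\circ\rho$ is a non-constant regular function
on $O$. If $c$ is one of its values, then
$\tilde s\,(\tilde z-c)^\ell\in H^0(X,L)$ has zeros in $O$, all of
multiplicity at least $\ell$. By Remark~\ref{rem:system} we are in
case (1).

\smallskip
{\em Step 2: the torus.}
We may now assume that $\rho\colon O\to Y$ is a $B$-equivariant limit,
that $\dim Y>0$, and that $B$ acts on $Y$ through the torus $T=B/U$.
Linearize $L$ on $Y$, take $r$ with $rL$ very ample, and let $\Pi$ be
the convex hull of the weights of $H^0(Y,rL)$.

Given a face $\Phi$ of $\Pi$, choose a one-parameter subgroup of $T$
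whose maximum on $\Pi$ is attained exactly along $\Phi$. Its limit map
gives a $B$-equivariant limit $\rho_\Phi\colon O\to Y_\Phi$.
By~\eqref{eq:top}, the variety $Y_\Phi$ is the normalization of the
closure of the image of $Y$ under the sections with weight in $\Phi$.
If $w$ is a vertex, then $T$ acts trivially on $Y_w$. So we are in
case (2) as soon as $\dim Y_w>0$ for some vertex $w$.

Suppose that $Y_w$ is a point for every vertex $w$. Then the weight
space of $w$ is spanned by a single section $s_w$. By regularity of
$\rho_w$, the section $\tilde s_w$ has no zeros on $O$. Since
$\dim Y>0$, the polytope $\Pi$ is not a point. Let $\Phi=[w,w']$ be
one of its edges, and let $f$ be a weight vector with weight in
$\Phi$. For suitable integers $i,j\geq0$, not both zero, the function
\[
 \tilde f^{\,i+j}/(\tilde s_w^{\,i}\,\tilde s_{w'}^{\,j})
\]
is $B$-invariant. It is regular on $O$, so it induces a regular
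function on the projective variety $B\backslash G$, and is therefore
constant. It follows that the function field of $Y_\Phi$ is algebraic
over $\cc(s_w/s_{w'})$. Thus $Y_\Phi$ is a smooth projective curve
with a non-trivial torus action, that is, $Y_\Phi\simeq\pp^1$.

The degree of $L$ on $Y_\Phi$ is at least $\ell$. Take a non-zero
section $s$ of $L$ on $Y_\Phi$ whose only zero is a point of
$\rho_\Phi(O)$. Since $\rho_\Phi$ is regular, $\tilde s$ has zeros in
$O$, all of multiplicity at least $\ell$. We are again in case (1).
\end{proof}

\subsection{Finite groups acting on homogeneous varieties}
The next lemma deals with case (2) of Proposition~\ref{prop:borel}.
It produces a divisor on a compactification of the group, and this
divisor need not descend to $X$.

\begin{lemma}
\label{lem:finite}
Let $\bar G$ be a connected algebraic group acting faithfully and
transitively, on the right, on a projective variety $Q$ of positive
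dimension. Let $\bar H\subseteq\bar G$ be a finite subgroup and let $M$
be an ample $\bar H$-linearized line bundle on $Q$. Assume that each
$h\in\bar H$ acts trivially on the fibers of $M$ over its fixed points.
Then there are a projective compactification $\bar Z$ of $\bar G$ and
an effective Cartier divisor $D$ on $\bar Z$ with the following
properties.
\begin{enumerate}
\item The support of $D$ contains a coset $g\bar H$.
\item Let $\sigma\colon\Gamma\to\bar Z$ be a morphism from a smooth
projective curve whose image meets $\bar G$. For $q\in Q$ let
$\sigma_q\colon\Gamma\to Q$ be the morphism extending
$c\mapsto q\,\sigma(c)$. Then
$\deg\sigma^*\mathcal O(D)=\deg\sigma_q^*M$ for general $q$.
\end{enumerate}
\end{lemma}
\begin{proof}
By the Borel--Remmert theorem, $Q=F\times A$, where $F$ is a flag
variety and $A$ is an abelian variety, and
$\Aut^0(Q)=\Aut^0(F)\times A$ (see~\cite[Chapter~4]{BSU}). The image
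$S$ of $\bar G$ in $\Aut^0(F)$ acts faithfully and transitively on
$F$, so it is semisimple. The group $\bar G$ maps onto both $S$ and
$A$, and these have no non-trivial common quotient. Hence
$\bar G=S\times A$.

Write $M=M_F\boxtimes M_A$, and embed $F$ in $\pp(W)$, where
$W:=H^0(F,M_F)^*$. Let $\hat S\subseteq\GL(W)$ be the preimage of $S$.
It is a connected reductive group, and $W$ is an irreducible
$\hat S$-module by the Borel--Weil theorem. Let $Z$ be the
normalization of the closure of $S$ in $\pp(\End W)$, and let $N$ be
the pullback of $\mathcal O(1)$ to $Z$. We take $\bar Z:=Z\times A$,
and we look for $D$ in $|N\boxtimes M_A|$.

Any such $D$ satisfies (2). Indeed, write
$\sigma=(\sigma_1,\sigma_2)$. The map $\sigma_1$ is given by a nowhere
vanishing section of $\End W\otimes\sigma_1^*N$, whose value is
invertible outside a finite set. As $F$ spans $\pp(W)$, a general
point of $F$ lies in the kernel of none of these values. So the first
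component of $\sigma_q$ pulls $M_F$ back to $\sigma_1^*N$. The second
component is a translate of $\sigma_2$.

We now construct a section of $N$. Let $\mu_1,\dots,\mu_b$ be the
extreme weights of $W$, that is, the Weyl group orbit of the highest
weight. There is a regular class function $\Theta$ on $\hat S$ whose
restriction to a maximal torus is $\mu_1+\dots+\mu_b$. It is the sum
of the character $\tr_W$ and of a linear combination of irreducible
characters with lower highest weights (see~\cite[\S 6]{St}). The
function $\Theta$ is homogeneous of degree one with respect to
scalars. Moreover $\Theta(g)$ is a sum of $b$ eigenvalues of $g$, so
$|\Theta(g)|\leq b\,\|g\|$ for any operator norm. Thus $\Theta$ defines
a locally bounded rational section of $N$. Since $Z$ is normal,
$\Theta\in H^0(Z,N)$.

Put $H_0:=\bar H\cap S$. The linearization of $M$ lifts each
$h\in H_0$ to an element $\hat h\in\hat S$, and $h\mapsto\hat h$ is a
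homomorphism. Having finite order, $\hat h$ lies in a maximal torus.
The extreme weight lines of this torus are points of $F$ fixed by $h$,
so by hypothesis $\hat h$ acts trivially on them. Therefore
\begin{equation}
\label{eq:theta}
 \Theta(\hat h)=b\qquad\text{for every } h\in H_0 .
\end{equation}
We distinguish two cases.

\smallskip
a) $\dim A=0$. Then $\bar H=H_0$ and $\dim F>0$. If $\bar H$ is
trivial, take for $D$ a hyperplane section through the identity.
Otherwise fix $h\neq1$ in $\bar H$ and consider the section
\[
 g\mapsto\Theta(g)-\Theta(g\hat h)
\]
of $N$. It vanishes on $\bar H$ by~\eqref{eq:theta}. Its component
in the space of matrix coefficients of $W$ is $\tr_W(g(1-\hat h))$.
This is not identically zero, because $\hat S$ spans $\End W$. So the
section is non-zero and we take its zero divisor.

\smallskip
b) $\dim A>0$. An element of $\bar H$ acts on $M_F\boxtimes M_A$
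through an element of $\hat S$ and an automorphism of $M_A$ covering a
translation. This pair is unique up to moving a scalar from one factor
to the other. The group $\hat S$ acts on $N$ by right multiplication,
and scalars act on $N$ with the same weight as on $M_F$. Hence
$N\boxtimes M_A$ is linearized for the right action of $\bar H$ on
$\bar Z$.

The space $I:=H^0(Z,N)^{H_0}$ is non-zero. Indeed it contains
$g\mapsto\sum_{h\in H_0}\Theta(g\hat h)$, which does not vanish at the
identity by~\eqref{eq:theta}. The $H_0$-invariant part of the direct
image of $N\boxtimes M_A$ on $A$ is the vector bundle $I\otimes M_A$.
It is linearized for the group $J:=\bar H/H_0$, which acts freely on
$A$ by translations. So it descends to a vector bundle $\mathcal E$ on
$A/J$. Since $M_A$ is ample, $\mathcal E$ has no higher cohomology, and
\[
 h^0(\mathcal E)=\chi(\mathcal E)
 =\frac{\dim I\cdot\chi(M_A)}{|J|}>0 .
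\]
Thus $N\boxtimes M_A$ has a non-zero $\bar H$-invariant section. Its
zero divisor $D$ meets $\{1\}\times A$, as $M_A$ is not trivial. Being
$\bar H$-invariant, $D$ contains a coset of $\bar H$.
\end{proof}

\subsection{End of the proofs}
Assume that we are in case (2) of Proposition~\ref{prop:borel}. Fix
$x\in O$, with stabilizer $H$. The morphism $B\backslash G\to Y$ given
by $Bg\mapsto\rho(gx)$ is surjective. Let
\[
 B\backslash G\longrightarrow Q\stackrel{\psi}{\longrightarrow}Y
\]
be its Stein factorization. By Blanchard's
lemma~\cite[Proposition~4.2.1]{BSU}, the right action of $G$ descends
to $Q$. If $q_0\in Q$ is the image of the coset $B$, then
\begin{equation}
\label{eq:psi}
 \rho(gx)=\psi(q_0g)\qquad\text{for every } g\in G .
\end{equation}
Let $\bar G$ and $\bar H$ be the images of $G$ and $H$ in the
automorphism group of $Q$, and put $M:=\psi^*L$. The map $\psi$ is
finite, and it is $\bar H$-invariant by~\eqref{eq:psi}. So $M$ is
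ample and $\bar H$ is finite. Being a pullback from $Y$, the bundle $M$
has an $\bar H$-linearization as in Lemma~\ref{lem:finite}.

\begin{proof}[Proof of Theorem~\ref{main}]
We first show that there is a barrier of level $1$. Since $\ell\geq1$,
we may assume that we are in the situation just described. Let $D$ be
given by Lemma~\ref{lem:finite} and let $H'$ be the kernel of
$H\to\bar H$. Consider the natural maps
\[
 O\stackrel{\nu}{\longleftarrow}G/H'
 \stackrel{\sigma}{\longrightarrow}\bar G .
\]
The map $\nu$ is finite and \'etale. The map $\sigma$ is surjective,
and it sends each fiber of $\nu$ onto a coset $g\bar H$. Hence
\[
 V:=\{y\in O:\sigma(\nu^{-1}(y))\subseteq D\}
\]
is a non-empty proper closed subset of $O$.

Let $y\in V$ and let $C$ be a curve through $y$ with
$C\cap O\not\subseteq V$. Some irreducible component of
$\nu^{-1}(C\cap O)$ is not mapped into $D$ by $\sigma$. Let $\Gamma$ be
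its smooth projective model and let $e$ be its degree over $C$. We
keep the names $\nu\colon\Gamma\to X$ and
$\sigma\colon\Gamma\to\bar Z$ for the induced maps.

Every point $o\in\Gamma$ over $y$ maps to a point of the fiber of
$G/H'$ over $y$. At that point a local equation of $\sigma^*D$ lies in
the maximal ideal, which is generated by $\mathfrak m_y$. Therefore
\[
 \deg\sigma^*D\geq\sum_{\nu(o)=y}\ord_o(\mathfrak m_y)
 =e\,\mult_yC .
\]
On the other hand, let $g\in G$ be general and put $q:=q_0g$.
By~\eqref{eq:psi} we have $\psi\circ\sigma_q=\rho\circ g\circ\nu$.
Lemma~\ref{lem:finite}(2) and~\eqref{eq:degree} then give
\[
 \deg\sigma^*D=\deg(\rho\circ g\circ\nu)^*L
 \leq\deg(g\circ\nu)^*L=e\,L\cdot C .
\]
So $V$ is a barrier of level $1$.

We now prove that $L\cdot C\geq\mult_xC$ for every $x\in O$ and every
curve $C$ through $x$, by induction on $\dim X$. By
Lemma~\ref{lem:subgroup}, either the inequality holds, or $C\cap O$
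lies in an orbit $G'x$ of smaller dimension. The latter cannot happen
if $\dim X=1$. When it happens, we apply the induction hypothesis to
the closure of $G'x$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{rational}]
We show that there is a barrier of level $\ell$. If $G$ is solvable,
then $B=G$ is transitive on $O$, and case (2) of
Proposition~\ref{prop:borel} cannot occur.

Suppose that $H$ is connected and that we are in case (2). Then
$\bar H$ is finite and connected, hence trivial. So $gx\mapsto q_0g$
defines a surjective morphism $\eta\colon O\to Q$, and
$\rho=\psi\circ\eta$. Since $G$ is linear, $Q$ is a flag variety. Its
nef cone is spanned by the basis of $\Pic(Q)$ dual to the Schubert
curves. Let $M_0$ be the sum of the elements of this basis, which is
very ample. Each Schubert curve maps onto a rational curve of $X$, so
$M$ has degree at least $\ell$ on it. Thus $M-\ell M_0$ is nef.

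Take $D_0\in|M_0|$ and put $V:=\eta^{-1}(D_0)$. Let $C$ be a curve
through $y\in V$ with $C\cap O\not\subseteq V$, and let
$\gamma\colon\Gamma\to X$ be its normalization. By~\eqref{eq:degree},
\[
 L\cdot C\geq\deg(\eta\circ\gamma)^*M
 \geq\ell\,\deg(\eta\circ\gamma)^*D_0\geq\ell\,\mult_yC .
\]
So $V$ is a barrier of level $\ell$.

We conclude by the same induction as before. The subgroup $G'$ of
Lemma~\ref{lem:subgroup} is linear, and it is solvable if $G$ is. If
$H$ is connected, then $H\subseteq G'$, so the stabilizer of $x$ in
$G'$ is again $H$. Finally, $\ell$ does not decrease when we pass to
the closure of $G'x$.
\end{proof}

\section{Applications}
\label{appl}

\subsection{Multiplicities, jets and Gromov width}
Theorem~\ref{main} applies to every orbit closure, so it gives
information on arbitrary actions.

\begin{corollary}
Let a connected algebraic group $G$ act on a projective variety $X$,
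let $L$ be an ample line bundle, and let $x\in X$ be any point. Then
\[
 L^d\cdot Z\geq\mult_xZ
\]
for every $d$-dimensional subvariety $Z\subseteq\overline{Gx}$
through $x$.
\end{corollary}
\begin{proof}
On the blow-up of $\overline{Gx}$ at $x$ the class $\pi^*L-E$ is nef.
Its $d$-th power on the strict transform of $Z$ equals
$L^d\cdot Z-\mult_xZ$.
\end{proof}

\begin{corollary}
Let $X$ be a smooth projective variety of dimension $n$ on which a
connected algebraic group acts with an open orbit $O$, and let $L$ be
an ample line bundle. Then the following hold.
\begin{enumerate}
\item For every $s\geq0$ the system $|K_X+(n+s+1)L|$ separates
$s$-jets at every point of $O$. In particular its fundamental forms of
order at most $s$ are complete there.
\item For every K\"ahler form $\omega$ in $c_1(L)$, the Gromov width of
$(X,\omega)$ is at least $1$. Under the hypotheses of
Theorem~\ref{rational} it is at least $\ell(L)$.
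\end{enumerate}
\end{corollary}
\begin{proof}
If $A$ is ample and $\varepsilon(A,x)>n+s$, then $|K_X+A|$ separates
$s$-jets at $x$, see~\cite[Proposition~5.1.19]{La}. The Gromov width
is at least $\varepsilon(L,x)$ for every $x$, see~\cite{MP}
and~\cite[Theorem~5.1.22]{La}.
\end{proof}

Theorem~\ref{rational} also gives exact values.

\begin{corollary}
Under the hypotheses of Theorem~\ref{rational}, assume that a rational
curve of degree $\ell(L)$ meets $O$. Then $\varepsilon(L,x)=\ell(L)$
for every $x\in O$, and every such curve is smooth at its points
in $O$.
\end{corollary}
\begin{proof}
If $R$ is such a curve and $x\in R\cap O$, then
$\ell(L)\leq\varepsilon(L,x)\leq\ell(L)/\mult_xR$. The Seshadri
constant is the same at all points of $O$.
\end{proof}

\subsection{Ample line bundles without sections}
\begin{proof}[Proof of Proposition~\ref{nosections}]
Put $b:=3k$, and choose $a\geq2$ so large that
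$s:=2^{a-1}\geq(ab)^{2b}$. Let $W:=\cc^a\otimes\cc^b$. Given
$b$-dimensional subspaces $\Lambda_1,\dots,\Lambda_s\subseteq W$ with
pairwise trivial intersections, the linear spaces
\[
 Z_i:=\pp(\Hom(W,\Lambda_i))\subseteq\pp(\End W)
\]
are pairwise disjoint. Let $X$ be the blow-up of their union, with
exceptional divisors $E_i$ and hyperplane class $h$, and put
\[
 L:=3h-E_1-\dots-E_s .
\]
The action of $\GL(W)$ by precomposition preserves each $Z_i$. So it
lifts to $X$, and the invertible matrices form an open orbit. We claim
that $(X,L)$ has the required properties for general $\Lambda_i$.

Ampleness is an open condition, so it is enough to check it for one
choice. Let $p_1,\dots,p_s\in\cc^a$ be the vectors
$(1,\pm1,\dots,\pm1)$, and take $\Lambda_i:=p_i\otimes\cc^b$. Write the
elements of $\End W$ as tuples $(u_1,\dots,u_a)$ with
$u_j\in\Hom(W,\cc^b)$. The quadratic equations
\[
 u_j\otimes u_j=u_1\otimes u_1,\qquad j=2,\dots,a,
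\]
cut out $Z_1\cup\dots\cup Z_s$. They do so scheme-theoretically,
because $u\mapsto u\otimes u$ is unramified away from $0$. They
therefore embed $X$ in a product $\pp(\End W)\times\pp^N$, in such a
way that $\mathcal O(1,1)$ restricts to $L$.

For $1\leq j\leq k$, a section of $jL$ is a form of degree $3j\leq b$
on $\End W$ which vanishes on every $Z_i$. By polarization, a non-zero
form of degree at most $b$ cannot vanish on all sums of $b$ matrices
of rank one. So it does not vanish on $\Hom(W,\Lambda)$ for a general
$b$-dimensional $\Lambda$. Hence each general $Z_i$ in turn lowers the
dimension of the space of such forms, until it is zero. The space of
all forms of degree $3j$ has dimension at most $(ab)^{2b}\leq s$, and
we obtain $H^0(X,jL)=0$.
\end{proof}

\begin{remark}
Since $X$ is rational, no line bundle numerically equivalent to $L$
has a section either. A barrier is nevertheless easy to see. Fix a
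non-zero $e\in W$, and let $\gm$ scale $e$ and fix a complement. The
limit map is induced by $g\mapsto g(e)$, and the barrier of
Lemma~\ref{lem:jump} is the set of invertible $g$ with
$g(e)\in\Lambda_1\cup\dots\cup\Lambda_s$. Its codimension is $ab-b$.
\end{remark}

\subsection{Points outside the open orbit}
We conclude by showing that no positive universal bound holds at the
remaining points, even on smooth threefolds.

\begin{example}
Fix $\delta>0$. By Miranda's construction~\cite[Example~5.2.1]{La},
there are a blow-up $S$ of $\pp^2$ at distinct points
$p_1,\dots,p_s$, an ample class $A=dh-\sum m_ie_i$ on $S$, and a point
$y\in S$ with $\varepsilon(A,y)<\delta$. Ampleness gives $0<m_i<d$.

View $\pp^2$ as the plane at infinity of $\cc^3$, and let $X$ be the
blow-up of $\pp^3$ at the points $p_i$. Translations and homotheties
of $\cc^3$ fix this plane pointwise. So they act on $X$, and $\ga^3$
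has an open orbit. Put $L:=dh-\sum m_iE_i$, so that $L|_S=A$.

Under the homotheties every curve of $X$ degenerates to a sum of
curves of $S$, of lines in the $E_i$, and of strict transforms of
lines through the origin. The last two kinds have finitely many
numerical classes, of degree $m_i$, $d$ or $d-m_i$. By Kleiman's
criterion $L$ is ample, and
$\varepsilon(L,y)\leq\varepsilon(A,y)<\delta$.
\end{example}

\end{document}
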